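# Double-Logarithmic Violation of the Area Law in a 3D Black Hole Simulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square lattice of fermions whose tunneling changes sign across a closed curve has been proposed as a simulator of 3D black holes. Numerical work indicated that its ground state obeys an area law, in agreement with the CFT dual to the BTZ black hole. Here we determine the large-horizon behavior rigorously. For a circular horizon the entanglement entropy is asymptotic to $\frac{4\sqrt2}{\pi^2}\ln2\,(2-\ln2)\,r_h\ln\ln r_h$. The area law therefore fails, and the effective Newton constant tends to zero. Universality survives in a stronger form, since all regular non-extremal lapse functions give the same leading term. We also obtain the limiting entanglement spectrum, the result for non-circular horizons, and a different, oscillating coefficient for the Manhattan horizon.

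## I. Introduction

Entanglement across a horizon is a natural candidate for the origin of black hole entropy. For relativistic fields it grows with the area [2], and holography relates such areas to entropies of a boundary conformal field theory (CFT) [3]. Lattices with position-dependent tunneling bring these ideas within reach of experiment [4,5].

Deger, Horner and Pachos [1] encoded the lapse function of a 3D black hole in the couplings of a square lattice. On lattices of up to $101\times101$ sites they found an entropy $2\pi r_h/4G^{\rm eff}$ with $G^{\rm eff}\approx0.7$. It matched the CFT prediction and was the same for several lapse functions. Later work designed an optical-lattice implementation [5] and studied horizon entanglement in a related chain [6]. To our knowledge, the large-horizon behavior of the two-dimensional lattice has remained undetermined.

There are reasons to question the area law. The uniform lattice has a Fermi surface, and Fermi surfaces give an entropy of order $r_h\ln r_h$ [7]. In one dimension, curved-space CFT replaces lengths by optical lengths [8], and a Rindler chain of $N$ sites has optical length of order $\ln N$ [9]. This suggests a double logarithm. That argument does not apply where the tunneling changes sign, because the couplings there vary on the lattice scale.

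Here we solve the scattering problem at the lattice horizon exactly and prove that the entropy grows as $r_h\ln\ln r_h$, with a coefficient in closed form. The single-channel ingredient is the defect formula of Eisler and Peschel [10]. We use the reduction to a truncated Carleman operator that Frank and Pushnitski developed for a fixed pair of Hamiltonians [11]. The new steps are the exact horizon transmission, estimates that are uniform in the number of channels, and an infrared bound that controls the van Hove singularity.

## II. The model

Fix a square $\Omega$ with sides along the axes, and a function $f$ that is Lipschitz near $\Omega$. We assume that $f$ vanishes in $\Omega$ exactly on a simple closed curve $\Sigma$ in the interior of $\Omega$, and is negative inside $\Sigma$ and positive outside. For large $R$, the lattice is $\mathbb B=\mathbb Z^2\cap R\Omega$ with open boundaries, the lapse is $F(x)=Rf(x/R)$, and

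$$\mathcal H=-\frac14\sum_{\langle x,y\rangle}\frac{F(x)+F(y)}2\,\big(\hat c_x^\dagger\hat c_y+{\rm h.c.}\big).\tag{1}$$

This is the simulator of Ref. [1], with the symmetric bond couplings of its Appendix A. Overall factors do not affect the entanglement. We therefore use the one-particle Hamiltonian

$$H=\tfrac12(Fh+hF),\qquad h=h_1+h_2,$$

where $h_j$ is half the adjacency matrix in direction $j$. The dispersion of $h$ is $\omega(k)=\cos k_1+\cos k_2$.

We consider two kinds of non-extremal horizon.

- **(S) Smooth.** The function $f$ is $C^2$ near $\Sigma$, and $\nabla f\ne0$ on $\Sigma$. The points of $\Sigma$ where the unit normal $n$ is parallel to a lattice vector form a set of zero length.
- **(M) Manhattan.** We have $f(y)=\varphi(|y_1|+|y_2|)$, with $\varphi\in C^2$, $\varphi(1)=0$ and $\varphi'(1)>0$.

Ref. [1] uses the polar distance in its main text and the Manhattan distance in its appendix, so both cases are relevant. Away from the horizon we require only

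$$\sum_{x\in\mathbb B}q(x)^2=O(R),\qquad q(x)=\frac14\sum_{e=(\pm1,\pm1)}\big[F(x+e)-F(x)\big].\tag{2}$$

This holds for every $f\in C^2$. It also holds for $f=\varphi(|y|)$ and $f=\varphi(|y_1|+|y_2|)$ with $\varphi\in C^2$. The BTZ black hole is $\varphi(u)=u^2-1$ with $R=r_h$, and the Rindler profile is $\varphi(u)=u-1$.

In the ground state all negative-energy modes are filled, and zero modes may be filled or empty. Let $\zeta_k$ be the eigenvalues of the correlation matrix restricted to $\{F<0\}$. We study

$$S_g=\sum_kg(s_k),\qquad s_k=2\sqrt{\zeta_k(1-\zeta_k)},\tag{3}$$

for any $g\in C^1[0,1]$ with $g(0)=0$. The von Neumann entropy $S$ corresponds to $g(s)=-\zeta\ln\zeta-(1-\zeta)\ln(1-\zeta)$. The Rényi entropies of index at least $1/2$ and the particle-number variance are also of this form.

## III. Transmission across the horizon

We first describe the mechanism. The proofs are in the appendices.

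Near a straight horizon the lapse is linear, so $H$ is a first-order differential operator in momentum space. It generates a flow along the normal direction, which runs from one crossing of the Fermi surface to the next. Each segment between crossings carries one zero-energy mode.

For a horizon along a primitive lattice vector $v$, there are $M=2\max(|v_1|,|v_2|)$ such modes per period. The current across the horizon couples only neighboring segments, always with strength $1/2$ (Appendix C). Its eigenvalues play the role of transmission amplitudes and are

$$a_i=\cos\frac{2\pi i+\Phi}{M},\qquad i=1,\dots,M.\tag{4}$$

The phase $\Phi$ depends on the position of the horizon between lattice rows. The surface gravity does not appear. For a generic direction $M\to\infty$, the phase drops out, and the $a_i$ follow the arcsine law.

For each $e$-fold of energy, a channel of amplitude $a$ contributes to $S_g$ the amount

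$$\gamma(a)=\frac1{2\pi^2}\int_{-\infty}^\infty g\big(|a|\operatorname{sech}u\big)\,du\tag{5}$$

(Appendix B). For the von Neumann entropy, $12\gamma(a)$ is the effective central charge $c_{\rm eff}(|a|)$ of a defect [10], with $c_{\rm eff}(0)=0$ and $c_{\rm eff}(1)=1$.

The relevant energies are bounded above by the surface gravity, which is of order one in our units. They are bounded below by $1/\ln R$, because a wave packet needs a time of order $\ln R$ to leave the near-horizon region. This window contains $\ln\ln R$ $e$-folds.

## IV. AdS/CFT correspondence

For the BTZ black hole, the theorem of Sec. V gives

$$S=\frac{4\sqrt2}{\pi^2}\ln2\,(2-\ln2)\;r_h\ln\ln r_h\,[1+o(1)].\tag{6}$$

The coefficient is approximately $0.519$.

The CFT entropy used in Ref. [1] is

$$S^{\rm CFT}=\frac c3\ln\Big[\frac\beta{\pi\epsilon}\sinh\frac{2\pi^2l}\beta\Big],\qquad c=\frac{3l}{2G},\qquad\beta=\frac{2\pi l^2}{r_h}.$$

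At fixed AdS radius $l$, cutoff $\epsilon$ and Newton constant $G$, it equals $\pi r_h/2G+O(\ln r_h)$. Hence $S/S^{\rm CFT}\to\infty$ for every fixed $G$. The two agree at leading order only if the Newton constant runs with the horizon radius:

$$G^{\rm eff}(r_h)\simeq\frac{\pi^3}{8\sqrt2\,\ln2\,(2-\ln2)\,\ln\ln r_h}\approx\frac{3.03}{\ln\ln r_h}.\tag{7}$$

Between $r_h=10$ and $r_h=50$, the factor $\ln\ln r_h$ changes only from $0.83$ to $1.36$. Together with a subleading term of order $r_h$, such a drift is hard to distinguish from an area law on small lattices.

## V. Entanglement entropy of various black holes

Ref. [1] explains universality by the invariance of the ground state under a rescaling of $F$. The following result holds for all the lapse functions of Sec. II.

**Theorem.** *Assume (2), and let $R\to\infty$ with $f$, $\Omega$ and $g$ fixed. In case (S),*

$$S_g=\frac{\mathcal N\ln\ln R}{\pi^2}\int_0^1g(s)\frac{ds}s+o(R\ln\ln R),\qquad\mathcal N=2R\int_\Sigma\max(|n_1|,|n_2|)\,dl.\tag{8}$$

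*In case (M),*

$$S_g=8\,\gamma(\cos\pi R)\,R\ln\ln R+o(R\ln\ln R).\tag{9}$$

For the von Neumann entropy, substituting $s^2=4\zeta(1-\zeta)$ gives

$$\int_0^1g\frac{ds}s=\frac12\int_0^{1/2}\Big(2\ln\frac{1-\zeta}\zeta-\frac d{d\zeta}\big[\ln\zeta\ln(1-\zeta)\big]\Big)d\zeta=\frac{\ln2\,(2-\ln2)}2 .$$

A circle has $\mathcal N=8\sqrt2R$, and Eq. (6) follows.

The leading term depends only on the curve $\Sigma$. It is independent of the lapse profile, of the box $\Omega$, and of the surface gravity, which may even vary along the horizon. The uniform lattice has the Widom entropy $\frac1{12}\mathcal N\ln R$ [7]. The horizon thus replaces $\ln R$ by $\ln\ln R$, and the central charge $1$ by $6\ln2\,(2-\ln2)/\pi^2\approx0.551$.

Since $g$ is arbitrary, Eq. (8) also fixes the entanglement spectrum. Write $\zeta=1/(1+e^{\varepsilon})$. The density of the levels $|\varepsilon|$ is then

$$\frac{\mathcal N\ln\ln R}{2\pi^2}\tanh\frac{|\varepsilon|}2,$$

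whereas a uniform Fermi sea has a flat density.

The Manhattan horizon behaves differently, with

$$S=\tfrac23\,c_{\rm eff}(|\cos\pi R|)\,R\ln\ln R+o(R\ln\ln R).$$

The coefficient is $2/3$ at integer radii and vanishes at half-integer radii. The two choices of distance are therefore not equivalent.

## VI. Conclusions

We have found the exact leading entanglement of the 3D black hole simulator at large horizon radius. It is universal with respect to the lapse function, but it exceeds the area law by a double logarithm. The excess comes from the Fermi surface of the lattice, so it limits the simulator and has no bearing on AdS/CFT itself.

Our results concern the couplings (1), in a box whose size is proportional to the horizon radius. We have not determined the subleading term, nor the limit of an infinite box at fixed $r_h$. Lattices with isolated Dirac points are natural candidates for a simulator with a strict area law.

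## Appendix A: The entropy as an integral over energy scales

Throughout, $\lambda=\ln R$ and $\Lambda=\ln\ln R$. The constants $c,C$ depend only on $f,\Omega,g$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

Extend $g$ to an even function that is constant for $|s|\ge1$. For self-adjoint $D$, put $\mathsf S(D)=\frac12{\rm Tr}\,g(D)$. As $g$ is Lipschitz, Lidskii's inequality [12] gives

$$|\mathsf S(D)-\mathsf S(D')|\le C\|D-D'\|_1 .\tag{A1}$$

Let $\Pi$ project onto the filled modes and set $U=1-2\Pi$, so that $U={\rm sgn}\,H$ off the kernel of $H$. Let $Q_0$ project onto $\{F<0\}$. The nonzero eigenvalues of $i[U,Q_0]$ are $\pm s_k$, so $S_g=\mathsf S(i[U,Q_0])$.

Since $|f|\ge c\,{\rm dist}(\cdot,\Sigma)$ on $\Omega$,

$$\#\{x\in\mathbb B:|F(x)|\le\tau\}\le CR\tau\qquad(\tau\ge1).\tag{A2}$$

At a cost $O(R)$ we may therefore replace $Q_0$ by $Q=\vartheta(F)$, where $\vartheta(u)=\min(1,\max(0,\frac12-u))$.

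The current $\mathcal J=i[H,Q]$ has norm at most $C$ and is supported on $O(R)$ sites. With $\mathcal G_\eta=(H-i\eta)^{-1}$ we have $\mathcal G_\eta\mathcal J\mathcal G_\eta=-i[\mathcal G_\eta,Q]$. Hence

$$\|\mathcal G_\eta\mathcal J\mathcal G_\eta\|\le\min\big(|\eta|^{-1},C\eta^{-2}\big),\qquad{\rm rank}\,(\mathcal G_\eta\mathcal J\mathcal G_\eta)={\rm rank}\,\mathcal J .\tag{A3}$$

Define

$$D[a,b]=-\frac1\pi\int_{a<|\eta|<b}\mathcal G_\eta\mathcal J\mathcal G_\eta\,d\eta .\tag{A4}$$

Then $D[a,\infty]=i[U_a,Q]$, where $U_a=\frac2\pi\arctan(H/a)$. We use the scales

$$\eta_0=\lambda^{-6},\qquad\eta_1=\frac1{\lambda\Lambda^2},\qquad\eta_2=\frac{\Lambda^2}\lambda .$$

By (A3), both $D[1,\infty]$ and $D[\eta_1,\eta_2]$ have trace norm $O(R\ln\Lambda)$. Appendix E proves

$$\big\|[U-U_{\eta_1},Q]\big\|_1\le CR\sqrt{\Lambda\ln\Lambda}.\tag{A5}$$

Consequently

$$S_g=\mathsf S(D)+o(R\Lambda),\qquad D:=D[\eta_2,1].\tag{A6}$$

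## Appendix B: Contribution of the energy window

In this appendix $H$ is any self-adjoint operator, $W$ is a finite-rank projection, and $\mathcal J=W\mathcal JW$ is self-adjoint. The operator $D$ is defined by (A4) and (A6). Put $I=\{\eta_2<|\eta|<1\}$ and $\Lambda'=\ln(1/\eta_2)=\Lambda(1+o(1))$.

*Continuity.* Define $Z$ on $L^2(I)\otimes{\rm Ran}\,W$ by $Z\phi=\int_I\mathcal G_\eta\phi(\eta)\,d\eta$. Then $D=-\pi^{-1}Z(\mathsf R\otimes\mathcal J)Z^*$, where $\mathsf R$ is the reflection $\eta\to-\eta$. With $\Gamma=Z^*Z$, the polar decomposition gives

$$\mathsf S(D)=\mathsf S\big(\pi^{-1}\Gamma^{1/2}(\mathsf R\otimes\mathcal J)\Gamma^{1/2}\big).$$

The Powers–Størmer inequality [13] states that $\|\Gamma^{1/2}-\tilde\Gamma^{1/2}\|_2^2\le\|\Gamma-\tilde\Gamma\|_1$ for positive operators. By (A1), replacing $\Gamma$ with $\tilde\Gamma\ge0$ changes the right-hand side by at most

$$C\|\mathcal J\|\,({\rm Tr}\,\Gamma+{\rm Tr}\,\tilde\Gamma)^{1/2}\,\|\Gamma-\tilde\Gamma\|_1^{1/2}.\tag{B1}$$

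*Time representation.* We have $\mathcal G_\eta=\int u_\eta(t)e^{-itH}dt$, with $u_\eta(t)=i\,{\rm sgn}(\eta)\,1_{\eta t>0}\,e^{-\eta t}$. Thus

$$\Gamma=\int\mathsf k_t\otimes K(t)\,dt,\qquad K(t)=We^{itH}W,\qquad\mathsf k_t(\eta,\eta')=\int\overline{u_\eta(t'+t)}\,u_{\eta'}(t')\,dt'.$$

The operators $\mathsf k_t$ satisfy

$$\|\mathsf k_t\|_1\le\Lambda',\qquad\|\mathsf k_t-\mathsf k_0\|_1\le2\Lambda'^{1/2}|t|^{1/4},\qquad\|\mathsf k_t\|_1\le(|t|+\eta_2^{-1})\,e^{-\eta_2|t|}.\tag{B2}$$

The first two bounds follow because $\mathsf k_t$ is a product of two Hilbert–Schmidt operators, with

$$\|u_\eta\|^2=\frac1{2|\eta|},\qquad\|u_\eta(\cdot+t)-u_\eta\|^2=\frac{1-e^{-|\eta t|}}{|\eta|}\le|t/\eta|^{1/2}.$$

For the third, view $\mathsf k_t$ as an integral over $t'$ of rank-one operators, and use $\int_I|u_\eta(t)|^2d\eta\le e^{-2\eta_2|t|}$.

*Reduction to zero energy.* Suppose that

$$\mu=\int(1+|t|^{1/4})\,\|K(t)\|_1\,dt<\infty,$$

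and put $\Delta=\int K(t)\,dt\ge0$. By (B1) and (B2), replacing $\Gamma$ with $\mathsf k_0\otimes\Delta$ costs at most $C\|\mathcal J\|\mu\Lambda^{3/4}$.

The kernel of $\mathsf k_0$ is $1_{\eta\eta'>0}/|\eta+\eta'|$. So $\mathsf k_0$ consists of two copies of the Carleman operator $\mathsf c$ on $(\eta_2,1)$, which $\mathsf R$ exchanges. In the variable $\ln\eta$, the operator $\mathsf c$ is convolution with $1/[2\cosh(u/2)]$, truncated to an interval of length $\Lambda'$. Its symbol is $\pi\operatorname{sech}\pi\nu$.

Szegő's limit theorem for truncated convolutions [14] gives, for every integer $m\ge1$,

$${\rm Tr}\,(\mathsf c/\pi)^m=\frac{\Lambda'}{2\pi}\int\operatorname{sech}^m(\pi\nu)\,d\nu+o(\Lambda').$$

Approximating $g(s)/s$ uniformly by polynomials, we get ${\rm Tr}\,g(a\mathsf c/\pi)=\Lambda\gamma(a)+o(\Lambda)$ uniformly in $|a|\le1$.

Suppose the nonzero eigenvalues of $\Delta^{1/2}\mathcal J\Delta^{1/2}$ are those among $a_1,\dots,a_M\in[-1,1]$. We conclude that

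$$\Big|\mathsf S(D)-\Lambda\sum_{i=1}^M\gamma(a_i)\Big|\le C\|\mathcal J\|\,\mu\,\Lambda^{3/4}+M\,o(\Lambda),\tag{B3}$$

where the $o(\Lambda)$ depends only on $g$.

## Appendix C: Exact solution for a straight horizon

Let $v\in\mathbb Z^2$ be primitive and let $n\perp v$ be a unit vector. Put $X(x)=n\cdot x-\sigma$. We take $H=\frac\kappa2(Xh+hX)$ and $Q=\vartheta(\kappa X)$, with $c\le\kappa\le C$.

Translation along $v$ reduces the problem to fibers of functions $e^{ik\cdot x}\chi(X(x))$. Here $\chi$ is square-summable on $|v|^{-1}\mathbb Z-\sigma$. Up to unitary equivalence, a fiber depends only on $k\cdot v$ modulo $2\pi$.

We write $D^k$ for the operator $D$ in a fiber, and $\langle\cdot\rangle_k$ for the Brillouin-zone average. In a fiber the current is supported on a set $W$ of $O(|v|)$ sites, so (A3) gives

$$|\mathsf S(D^k)|\le C|v|\Lambda.\tag{C1}$$

*The flow.* Set $P=2\pi|v|$ and $\chi(\xi)=P^{-1/2}\int_0^Pe^{ip\xi}\hat\chi(p)\,dp$. Then $X=i\partial_p$, and $h$ is multiplication by

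$$\omega(p):=\omega(k+pn)=2\cos(\alpha_++\nu_+p)\cos(\alpha_-+\nu_-p),$$

where $\alpha_\pm=(k_1\pm k_2)/2$ and $\nu_\pm=(n_1\pm n_2)/2$. Hence $H=i\kappa(\omega\partial_p+\omega'/2)$ generates the flow $\dot p_t=-\kappa\,\omega(p_t)$, and

$$\langle\xi|e^{itH}|\xi'\rangle=\frac1P\int_0^P\sqrt{\frac{\omega(p_t)}{\omega(p)}}\;e^{ip\xi-ip_t\xi'}\,dp .\tag{C2}$$

For almost every $k$ the zeros $p_i$ of $\omega$ are simple. Their number per period is

$$M=\frac P\pi\big(|\nu_+|+|\nu_-|\big)=2\max(|v_1|,|v_2|).$$

The flow preserves each interval $I_i=(p_{i-1},p_i)$, whose length is at most $2\pi$.

*Decay in time.* Equation (C2) writes $K(t)$ as an integral of rank-one operators, so

$$\|K(t)\|_1\le C\int_0^P\sqrt{\omega(p_t)/\omega(p)}\,dp .$$

Change variables from $t$ to $p'=p_t$. Since $|\omega|$ is log-concave on $I_i$, we have $|t|\le C/\min(|\omega(p)|,|\omega(p')|)$. Therefore the quantity $\mu$ of Appendix B satisfies

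$$\mu_k\le C\sum_i\iint_{I_i\times I_i}|\omega(p)|^{-3/4}|\omega(p')|^{-1/2}\,dp\,dp'.\tag{C3}$$

This bound is finite for almost every $k$ and does not depend on $\sigma$.

The average over $k$ factorizes in $\alpha_\pm$. We use

$$\int_0^\pi|\cos\alpha|^{-3/4}|\cos(\alpha+u)|^{-1/2}\,d\alpha\le C|\sin u|^{-1/4}.$$

For $\nu_+\nu_-\neq0$ it follows that

$$\langle\mu_k\rangle_k\le C|v|\int_{-2\pi}^{2\pi}|\sin\nu_+p\,\sin\nu_-p|^{-1/4}dp\le C|v|\,|\nu_+\nu_-|^{-1/4}.\tag{C4}$$

*Zero modes.* The same change of variables in (C2) gives

$$\Delta=\frac1{\kappa P}\sum_{i=1}^MW|\psi_i\rangle\langle\psi_i|W,\qquad\psi_i(\xi)=\int_{I_i}\frac{e^{ip\xi}\,dp}{\sqrt{|\omega(p)|}} .$$

The numbers $a_i$ in (B3) are thus the eigenvalues of the matrix $\mathsf A_{ij}=\langle\psi_i,\mathcal J\psi_j\rangle/\kappa P$.

Integration by parts shows that $H\psi_i=0$ pointwise. So $\mathsf A$ is unchanged when $Q$ is altered on finitely many sites. We may take $Q=1_{\xi<\xi_0}$ and let $\xi_0\to+\infty$. In this limit the endpoints of $I_i$ dominate:

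$$\psi_i(\xi)=\sqrt{\frac\pi\xi}\,\big[e^{i\pi/4}\phi_{i-1}(\xi)+e^{-i\pi/4}\phi_i(\xi)\big]+O(\xi^{-3/2}),\qquad\phi_i(\xi)=\frac{e^{ip_i\xi}}{\sqrt{|\omega'(p_i)|}} .$$

Note that $\phi_M=e^{-iP\sigma}\phi_0$. On the bonds crossing $\xi_0$ we have $H=\kappa\xi_0h+O(1)$.

Because $h\phi_i=0$, the current $\langle\phi_i,i[h,Q]\phi_j\rangle$ does not depend on $\xi_0$. Shifting $\xi_0$ by one site multiplies it by $e^{i(p_j-p_i)/|v|}$, so it vanishes unless $p_i=p_j$ modulo $P$. For $i=j$, summing over the crossing bonds gives $-|v|\epsilon_i$, where $\epsilon_i={\rm sgn}\,\omega'(p_i)$.

The signs $\epsilon_i$ alternate, so the diagonal of $\mathsf A$ vanishes. The remaining entries are

$$\mathsf A_{i,i+1}=-\tfrac i2\,\epsilon_i,\qquad\mathsf A_{M,1}=-\tfrac i2\,\epsilon_M\,e^{iP\sigma},\tag{C5}$$

and their Hermitian conjugates. This is a ring with hopping of modulus $1/2$ threaded by a flux, which proves Eq. (4). For $M=2$ the two links add, and

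$$a_{1,2}=\pm\cos(\pi|v|\sigma).\tag{C6}$$

## Appendix D: From straight to curved horizons

*Arcs.* We cut $R\Sigma$ into consecutive arcs, treating each side separately in case (M). Let an arc start at $z$, where the outward normal is $n_z$ and $\kappa=|\nabla f(z/R)|$.

Dirichlet's approximation theorem provides a primitive $v$ with $|v|\le CR^{1/4}$ and $|n_z\cdot v|\le CR^{-1/4}$. In case (M) we take $v$ along the side. Give the arc the length $m|v|$, with $m=\lceil R^{1/8}\rceil$. The leftover pieces have total length $O(R^{3/8})$.

Let $n$ be the unit normal to $v$ closest to $n_z$, and put $X=n\cdot(x-z)$ and $r=R^{1/16}$. Remove a length $3r$ from both ends of arc number $j$. Let $W_j$ be the set of sites within a large fixed distance of what remains. Within distance $r$ of $W_j$, Taylor's theorem gives

$$|F-\kappa X|\le C(m|v|)^2/R+Cm|v|\,|n-n_z|\le CR^{-1/8}.\tag{D1}$$

Let $H_j$ and $\mathcal J_j$ be the operators of Appendix C on the cylinder $\mathbb Z^2/\mathbb Z\,mv$. We allow an arbitrary twist across the seam through $z$.

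*Comparing currents.* Put $W=\sum_jW_j$ and $\mathcal J^\circ=\bigoplus_jW_j\mathcal J_jW_j$. By (D1) and a count of the omitted sites, $\mathcal J^\circ$ differs from both $\mathcal J$ and $\bigoplus_j\mathcal J_j$ by $O(R^{15/16})$ in trace norm. A change of the current changes $D$ by at most $C\lambda$ times as much. We may therefore use $\mathcal J^\circ$ in both systems.

*Comparing evolutions.* Fix $x_0\in W_j$ and put $\rho(x)=1+{\rm dist}(x,x_0)$. The hopping of $H_j$ is at most $C\rho$, so $\rho^{-2}[H_j,\rho^4]\rho^{-2}$ is bounded. Grönwall's inequality, applied to bounded truncations of $\rho$, gives

$$\|\rho^2e^{itH_j}\delta_{x_0}\|\le e^{C|t|}.$$

Let $\chi$ be the indicator of the ball of radius $r$ about $x_0$. The entries of $H\chi-\chi H_j$ are $O(R^{-1/8})$ inside the ball and $O(r)$ on its rim. Duhamel's formula then gives

$$\|e^{itH}\delta_{x_0}-\chi e^{itH_j}\delta_{x_0}\|\le C|t|\big(R^{-1/8}+e^{C|t|}/r\big).$$

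Summing over $x_0$, we find $\|K(t)-\bigoplus_jK_j(t)\|_1\le CR^{39/40}$ for $|t|\le c\lambda$, with $c$ small. For larger $|t|$ we use the third bound in (B2), noting that $\eta_2\lambda=\Lambda^2$.

Hence $\|\Gamma-\bigoplus_j\Gamma_j\|_1=O(R\lambda^{-N})$ for every $N$. Both operators have trace $O(R\lambda)$. By (B1), $\mathsf S(D)=\sum_j\mathsf S(D_j)+o(R)$, uniformly in the twists.

*Summing the arcs.* Each cylinder is a direct sum of $m$ fibers. Averaging over the twists gives

$$\mathsf S(D)=R\Lambda\int_\Sigma\varsigma_R(y)\,dl+o(R),\qquad\varsigma_R(y)=\frac{\langle\mathsf S(D^k)\rangle_k}{|v|\Lambda}.\tag{D2}$$

Here $v$ and $D^k$ belong to the arc containing $Ry$, and $\varsigma_R=0$ on the leftover pieces. By (C1), $|\varsigma_R|\le C$.

In case (S), fix a point $y$ whose normal is not parallel to a lattice vector. Then $n\to n(y)$ and $|v|\to\infty$, while $\nu_+\nu_-$ stays away from zero. Equations (B3), (C4) and (4) give

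$$\varsigma_R(y)\to2\max(|n_1|,|n_2|)\;\frac1\pi\int_0^\pi\gamma(\cos\theta)\,d\theta .$$

For every positive integer $N$, the beta integrals give

$$\frac1\pi\int_0^\pi|\cos\theta|^Nd\theta\,\int_{-\infty}^\infty\operatorname{sech}^Nu\,du=\frac2N .$$

Polynomial approximation of $g(s)/s$ then yields

$$\frac1\pi\int_0^\pi\gamma(\cos\theta)\,d\theta=\frac1{\pi^2}\int_0^1g(s)\frac{ds}s .$$

Dominated convergence in (D2), together with (A6), proves Eq. (8).

In case (M) we have $|v|=\sqrt2$, $M=2$ and $|v|\sigma=R$. By (B3), (C3) and (C6), $\mathsf S(D^k)/\Lambda-2\gamma(\cos\pi R)\to0$ for almost every $k$. The bound (C1) allows us to average over $k$. Since $\Sigma$ has length $4\sqrt2$, Eq. (9) follows.

## Appendix E: The infrared bound

It remains to prove (A5). The van Hove points support many modes below the energy $1/\lambda$. We show that these modes are too slow to contribute.

Put $d=1+|F|$. By (A2), for $\tau\ge2$,

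$$\sum_{d\le\tau}d^{-1}\le CR\ln\tau,\qquad\sum_{d>\tau}d^{-2}\le CR/\tau .$$

Call a level $\tau$ *regular* if at most $CR$ bonds join $\{d\le\tau\}$ to $\{d>\tau\}$. Averaging (A2) over levels shows that every interval $[\tau,2\tau]$ with $\tau\ge1$ contains a regular level.

Consider a shell $\mathcal R=\{x\in\mathbb B:\tau_1<d\le\tau_2\}$ with regular levels, where $\tau_1$ exceeds a large constant. Require a vector $u$ to vanish at both ends of every bond of $\mathbb Z^2$ that leaves $\mathcal R$. These are $O(R)$ linear conditions.

Put $\psi=|F|^{1/2}1_{\mathcal R}u$, and let $h_\infty$ denote $h$ on all of $\mathbb Z^2$. On each bond of $\mathcal R$, the arithmetic and geometric means of $|F|$ differ by $O(1/d)$. Hence $h_\infty\psi$ is supported in $\mathcal R$, and there

$$|F|^{1/2}h_\infty\psi={\rm sgn}(F)\,Hu+d^{-1}B1_{\mathcal R}u,\tag{E1}$$

where $B$ is a nearest-neighbor matrix with bounded entries.

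### 1. Counting modes

*For $E>0$ and regular $2\le\tau\le CR$, there is a subspace of codimension at most $CR(\ln\Lambda+E\ln^3\tau)$ on which*

$$E\,\|1_{d\le\tau}u\|\le\|Hu\|.\tag{E2}$$

We use a Birman–Schwinger argument. On a shell, let $w=E/d+1/d^2$ and $\epsilon=\tau_2^{-2}$, so that $\epsilon\le w$. Define $T=w^{1/2}(h_\infty-i\epsilon)^{-1}w^{1/2}$ on $\ell^2(\mathcal R)$. Its plane-wave decomposition gives

$$\|T\|_1\le\big\langle|\omega(k)-i\epsilon|^{-1}\big\rangle_k\sum_{\mathcal R}w\le C\ln^2\tau_2\,\big(ER\ln\tau_2+R/\tau_1\big).$$

We have $w^{1/2}\psi=Tw^{-1/2}(h_\infty-i\epsilon)\psi$. For a small constant $s$, at most $\|T\|_1/s$ further conditions therefore ensure

$$\|w^{1/2}\psi\|\le s\|w^{-1/2}h_\infty\psi\|+s\|w^{1/2}\psi\|.$$

Since $w|F|$ is comparable to $E+1/d$, Eq. (E1) turns this into

$$E^{1/2}\|1_{\mathcal R}u\|+\|d^{-1/2}1_{\mathcal R}u\|\le Cs\big(E^{-1/2}\|1_{\mathcal R}Hu\|+\|d^{-1/2}1_{\mathcal R}u\|\big).$$

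For small $s$ this gives $E\|1_{\mathcal R}u\|\le\|1_{\mathcal R}Hu\|$.

Start with $\tau_2=\tau$ and choose $\tau_1\in[\ln^2\tau_2,2\ln^2\tau_2]$. Repeat with $\tau_1$ as the new upper level. After $O(\ln\Lambda)$ shells the level is bounded, and we require $u=0$ on the remaining $O(R)$ sites. Summing the squared inequalities proves (E2).

### 2. Energies below $\eta_0$

Apply (E2) to the whole box with $E=2\lambda^{-3}$. The projection $\Pi_0=1(|H|\le\lambda^{-3})$ then has rank $O(R\ln\Lambda)$.

The compression of $i[U-U_{\eta_0},Q]$ to the range of $1-\Pi_0$ is given by the integral (A4) over $|\eta|<\eta_0$. Its trace norm is at most $CR\eta_0\lambda^6=CR$. The other blocks have bounded norm and rank $O(R\ln\Lambda)$. Thus

$$\|[U-U_{\eta_0},Q]\|_1\le CR\ln\Lambda.\tag{E3}$$

### 3. Slow modes

On $\mathbb B$ define

$$\mathcal L=1+h_1h_2,\qquad\Theta=\delta^2(\mathcal L+\delta^2)^{-1},\qquad\delta=\lambda^{-6}.$$

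The operator $\Theta$ selects momenta near the van Hove points. Both operators commute with $h$, and $|h|\le\mathcal L$. Extending $u$ by zero outside $\mathbb B$,

$$\langle u,\mathcal Lu\rangle=\frac14\sum_{\text{diagonal bonds}}|u(x)+u(x')|^2.\tag{E4}$$

The symbol of $\mathcal L$ vanishes only at the van Hove points, and does so quadratically. The sine basis of the box therefore gives $\Theta^2(x,x)\le C\delta^2$.

Summing over the four diagonal vectors $e$, we have

$$([F,\mathcal L]u)(x)=\frac14\sum_e[F(x)-F(x+e)]\,[u(x+e)+u(x)]+q(x)u(x).$$

By (E4), the first term has norm at most $C\|\mathcal L^{1/2}u\|$. Also $\|\mathcal L^{1/2}\Theta\|\le\delta$, and $\|q\Theta\|_2\le C\delta\sqrt R$ by (2). Next,

$$[F,\Theta]h=-\Theta[F,\mathcal L]\,(\mathcal L+\delta^2)^{-1}h,$$

where $(\mathcal L+\delta^2)^{-1}h$ has norm at most one. It follows that $[H,\Theta]=\frac12([F,\Theta]h+h[F,\Theta])$ is the sum of an operator of norm $O(\delta)$ and an operator of Hilbert–Schmidt norm $O(\delta\sqrt R)$.

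The diagonal bound on $\Theta^2$ also gives $\|\Theta\mathcal J\|_1\le C\delta R$. Now use

$$\Theta\,\mathcal G_\eta\mathcal J\mathcal G_\eta=\mathcal G_\eta\Theta\mathcal J\mathcal G_\eta+\mathcal G_\eta[H,\Theta]\,\mathcal G_\eta\mathcal J\mathcal G_\eta .$$

By (A3), its trace norm is at most $C\delta R/\eta^2$. Integrating over $\eta$,

$$\|\Theta D[\eta_0,\eta_1]\|_1\le CR\delta/\eta_0=CR.\tag{E5}$$

### 4. Almost all low-energy modes are slow

*There is a subspace $\mathcal V$ of codimension $O(R\ln\Lambda)$ on which*

$$\|(1-\Theta)u\|\le C\lambda\Lambda\|Hu\|+C\lambda^{-1/2}\|u\|.\tag{E6}$$

Take $E=1/(\lambda\Lambda)$, $b=\lceil\lambda^{13}\rceil$ and a regular $\tau\in[\lambda^{14},2\lambda^{14}]$. Equation (E2) controls $1_{d\le\tau}u$.

For the rest of $u$, take $\mathcal R=\{d>\tau\}$ and $\psi$ as in (E1). Use the weight $w=E/(\tau+d)$ on all sites within distance $Cb$ of $\mathbb B$. Its sum is at most $CER\lambda$. Its relative variation over distances $O(b)$ is $O(b/\tau)$.

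Each of the two sublattices is a square lattice with coordinates $(i,j)$ along the diagonals. For $\phi=(-1)^{x_1}\psi$, the mixed difference $\partial_i\partial_j\phi$ on a plaquette equals $\pm2h_\infty\psi$ at its center.

Cut each sublattice into strips of $b$ consecutive values of $j$, and let $P_1$ average over $j$ within each strip. In one strip, let $\bar w(i)=\max_jw(i,j)$. Expand $\phi(i,\cdot)$ in the Neumann cosine modes, with amplitudes $\phi_m(i)$. Then

$$\sum_j|\partial_i\partial_j\phi|^2\ge\sum_{m=1}^{b-1}\Big(\frac{2m}b\Big)^2|\partial_i\phi_m|^2 .$$

Since $\bar w\ll1/b$, for each $m\ge1$ we can cut the range of $i$ into at most $1+(2b/m)\sum_i\bar w$ intervals of $\bar w$-weight at most $m/b$. Require $\phi_m=0$ at the start of each interval. The Cauchy–Schwarz inequality then gives

$$\sum_i\bar w\,|\phi_m|^2\le\Big(\frac mb\Big)^2\sum_i\frac{|\partial_i\phi_m|^2}{\bar w}.$$

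Summing over modes and strips, and using (E1), we obtain

$$\|w^{1/2}(1-P_1)\phi\|\le C\|w^{-1/2}h_\infty\psi\|\le CE^{-1/2}\big(\|Hu\|+\|u\|/\tau\big).$$

The number of conditions used is at most $CR+C\ln b\sum w=O(R)$. The same argument applies to the average $P_2$ over $i$.

Put $\tilde u=(-1)^{x_1}1_{\mathcal R}u$. Near its support, $w|F|$ is comparable to $E$, and $|F|$ varies by a relative amount $O(b/\tau)$ over a block. Therefore

$$\|(1-P_1P_2)\tilde u\|\le CE^{-1}\|Hu\|+C\lambda^{-1}\|u\|.$$

The function $P_1P_2\tilde u$ is constant on $b\times b$ blocks. Let $u'=1_{\mathbb B}(-1)^{x_1}P_1P_2\tilde u$. Only $O(b)$ bonds per block contribute to (E4) for $u'$, so $\langle u',\mathcal Lu'\rangle\le C\|u\|^2/b$. Hence

$$\|(1-\Theta)u'\|\le\delta^{-1}\|\mathcal L^{1/2}u'\|\le C\lambda^{-1/2}\|u\|.$$

Together these estimates prove (E6).

### 5. Energies between $\eta_0$ and $\eta_1$

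Impose the conditions $u\in\mathcal V$, $Qu\in\mathcal V$ and $\mathcal Ju=0$. There are still only $O(R\ln\Lambda)$ of them. They give $\|HQu\|\le\|Hu\|$, so the right-hand side of (E6) also bounds $\|(1-\Theta)Qu\|$. Thus, for $Y=1$ and for $Y=Q$,

$$(1-\Theta)\,Y\,\eta_1\mathcal G_{\eta_1}=T_1+T_2,\qquad\|T_1\|\le C/\Lambda,\qquad\|T_2\|_2^2\le CR\ln\Lambda .\tag{E7}$$

Put $\phi_\eta(E)=\eta E/(E^2+\eta^2)$. Then

$$D[\eta_0,\eta_1]=\frac{2i}\pi\int_{\eta_0}^{\eta_1}[\phi_\eta(H),Q]\,\frac{d\eta}\eta,$$

and each commutator has rank $O(R)$. Write $\phi_\eta(H)=\eta_1\mathcal G_{\eta_1}\chi_\eta(H)$, where $\chi_\eta(E)=(E-i\eta_1)\phi_\eta(E)/\eta_1$. A direct calculation gives

$$|\chi_\eta|\le1\quad(\eta\le\eta_1),\qquad\int_0^{\eta_1}|\chi_\eta(E)|^2\,\frac{d\eta}\eta\le\frac12 .$$

By (E7), $(1-\Theta)[\phi_\eta(H),Q]$ is the sum of an operator of norm $O(1/\Lambda)$ and an operator $T_\eta$ with $\int\|T_\eta\|_2^2\,d\eta/\eta\le CR\ln\Lambda$. Since the sum has rank $O(R)$, its trace norm is at most $CR/\Lambda+C\sqrt R\,\|T_\eta\|_2$.

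As $\ln(\eta_1/\eta_0)\le5\Lambda$, the Cauchy–Schwarz inequality yields

$$\|(1-\Theta)D[\eta_0,\eta_1]\|_1\le CR\sqrt{\Lambda\ln\Lambda}.$$

With (E3) and (E5), this proves (A5) and completes the proof of the theorem. ∎
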